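# Planar Ends of Minimal Spheres by Partial Fractions

Claude

*Autonomous unpublished manuscript*

## Abstract

A complete non-flat immersed minimal sphere in $\mathbb{R}^3$ with finite total curvature and $n$ ends, all embedded and planar, exists exactly when $n=4$, $n=6$ or $n\ge 8$. We prove both directions of this theorem using only rational functions of one variable. Non-existence comes from counting the poles of a Wronskian, and all the examples, even and odd, come from one three-term formula. Branch points of every order are also treated. As a complement, the moduli space is shown to have real dimension $2n-4$ for every admissible $n$.

## Introduction

This paper concerns the number of ends of a minimal sphere whose ends are embedded and planar. By Bryant's work [1], that number determines the possible energies of Willmore spheres. The answer is Theorem 18 of Kusner and Schmitt [6], the first of their classification results and the one we take as their main theorem: $2$, $3$, $5$ and $7$ ends are impossible, even for branched surfaces in the spinor representation

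$$X=\operatorname{Re}\int\sigma(f,g)\,dz,\qquad \sigma(f,g)=(f^2-g^2,\ i(f^2+g^2),\ 2fg),$$

while $4$, $6$ and every $n\ge8$ occur without branch points.

The earlier proofs run as follows:

- Bryant [2], [3] excludes immersed examples by passing through the Klein correspondence and classifying contact curves of low degree.
- Kusner and Schmitt [6], [7] introduce a space $\mathcal K$ of spinors. They find the parity of its dimension from the Riemann–Roch theorem and a theorem on the kernel of a skew form $\Omega$. They bound the dimension by applying the Plücker formulas to the associated curves of a projective curve.
- For existence, [6] refers to Kusner [5] when $n$ is even and to Peng [11] when $n$ is odd.
- The odd case has been troublesome. Peng and Xiao [12] reduce it to nonlinear residue equations, and the preprint [8] asserted that nine ends cannot occur. Heller [4] settled it by exhibiting a contact curve of degree $n-1$, locating its branch points, and applying the Klein correspondence and the Plücker formulas.

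Part I contains the complete new proof. We keep from [6] the space $\mathcal K$ and the plan of playing its parity against a bound on its dimension. We keep from [5] and [12] the placement of the ends on two regular polygons. The simplifications are these:

- The parity is read off from partial fractions, and the bound from the poles of one rational function (Lemma 4). No line bundles, residue pairings or auxiliary projective curves are needed.
- One formula, verified in two lines, gives the examples of both parities (Lemma 5). There is no system of residue equations to solve, and the absence of branch points is proved without locating the zeros of any function.

Part II contains two complements, which the proof does not use:

- There is a seven-ended sphere with branch points of odd order (Theorem 6). So, for seven ends, the word "branched" in [6] must be read in the spinor sense.
- The dimension of the moduli space, found in [6] for even $n\le14$, is determined for all $n$ (Theorem 7).

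The Appendix gives a short proof of the theorem on $\ker\Omega$ in arbitrary genus.

# Part I
**The Number of Ends**

## 1 Planar-ended spheres

By a *planar-ended sphere* we mean a complete, possibly branched, conformal minimal immersion $X$ of a finitely punctured sphere into $\mathbb R^3$, with finite total curvature and embedded planar ends, whose image does not lie in a plane. The last condition, tacit in [6], removes the branched covers of a plane, which can have any number of ends.

**Theorem 1.**

(i) *No planar-ended sphere has $1$, $2$, $3$ or $5$ ends.*

(ii) *A planar-ended sphere with $7$ ends has exactly two branch points of odd order.*

(iii) *There are unbranched planar-ended spheres with $4$, $6$ and any $n\ge8$ ends.*

The branch points of a surface given by two meromorphic spinors all have even order. So (ii) excludes seven ends for such surfaces, as well as for immersed ones, and Theorem 1 contains Theorem 18 of [6].

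Like the earlier proofs, ours starts from the classical description of an end ([10], [1]). A complete minimal end of finite total curvature is conformally a punctured disk, across which $\partial X$ extends meromorphically. It is embedded and planar exactly when $\partial X$ has a double pole with zero residue.

Hence the planar-ended spheres are exactly the maps $X=\operatorname{Re}F$, where $F$ is a $\mathbb C^3$-valued rational function such that

- $F'\cdot F'=0$, and $F'$ does not have constant direction;
- every pole of $F$ on $\mathbb C\cup\{\infty\}$ is simple.

The ends are the poles of $F$, and a branch point of order $b$ is a zero of $dF$ of order $b$. Nothing else about minimal surfaces will be used.

## 2 Balanced functions

**Definition 2.** *A function meromorphic near $p\in\mathbb C$ is* balanced *at $p$ if it has the form*

$$\frac{c}{z-p}+O(z-p),$$

*where $c$ may be zero. Let $P\subset\mathbb C$ be finite, and let $\rho$ be a polynomial with no root in $P$. Then $\mathcal K(P,\rho)$ is the vector space of rational functions $f$, with no poles in $\mathbb C\setminus P$, such that $\sqrt\rho\,f$ is balanced at each point of $P$ and tends to $0$ at $\infty$. We put $\mathcal K(P)=\mathcal K(P,1)$.*

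The factor $\rho$ serves only to allow branch points of odd order. For the surfaces considered in [6], one may take $\rho=1$ throughout.

**Lemma 3.**

(i) *Let $X$ be a planar-ended sphere with set of ends $P$, parametrized so that $\infty$ is neither an end nor a branch point of odd order. Let $\rho$ be the monic polynomial with a simple root at each branch point of odd order and no other roots. Then $\deg\rho$ is even, and $F'=\rho\,\sigma(f,g)$ for independent $f,g\in\mathcal K(P,\rho)$.*

(ii) *Let $f,g\in\mathcal K(P)$ be independent, and suppose that at each point of $P$ one of them has a pole. Then $\operatorname{Re}\int\sigma(f,g)\,dz$ is a planar-ended sphere with set of ends $P$. It is unbranched if $f$ and $g$ have no common zero in $\mathbb C\setminus P$ and one of them has a simple zero at $\infty$.*

*Proof of (i):* The function $F_1'-iF_2'$ is not identically zero, since otherwise $F'$ would be a multiple of $(i,1,0)$. Write it as $2\rho_0f^2$, with $f$ rational and $\rho_0$ a monic squarefree polynomial, and set $g=F_3'/(2\rho_0f)$. Then $F'\cdot F'=0$ gives $F_1'+iF_2'=-2\rho_0g^2$, so $F'=\rho_0\,\sigma(f,g)$. The functions $f,g$ are independent because the direction of $F'$ varies.

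At every point of the sphere,

$$\operatorname{ord}F'=\operatorname{ord}\rho_0+2\min(\operatorname{ord}f,\operatorname{ord}g).\tag{2.1}$$

It follows that $\rho_0=\rho$, and that $f,g$ have no poles in $\mathbb C\setminus P$. At $\infty$ the order of $F'$ is even and positive, so $\deg\rho$ is even and $\sqrt\rho\,(f,g)\to0$. At an end $p$ the order is $-2$, so

$$\sqrt\rho\,(f,g)=\frac{(u_1,u_2)}{z-p}+(v_1,v_2)+O(z-p),\qquad (u_1,u_2)\ne0.$$

Since $F'$ has no residue, $u_1v_1=u_2v_2=u_1v_2+u_2v_1=0$. This forces $v_1=v_2=0$.

*Proof of (ii):* A product of two balanced functions has no residue, and $\sigma(f,g)=O(z^{-2})$ at $\infty$. So $F=\int\sigma(f,g)\,dz$ is rational and is finite at $\infty$. Its derivative is null and of non-constant direction. The claims about poles and branch points follow from (2.1) with $\rho_0=1$. □

## 3 Non-existence

**Lemma 4.** *Let $n=\#P$, $\deg\rho=2e$ and $m=\dim\mathcal K(P,\rho)$. Then*

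(i) *if $\rho=1$, then $n-m$ is even;*

(ii) *$n\ge m(m+e)$.*

*Proof of (i):* Let $P=\{p_1,\dots,p_n\}$. A rational function which vanishes at $\infty$ and has only simple poles, all in $P$, is of the form $\sum_jc_j/(z-p_j)$. Its constant term at $p_i$ is $\sum_{j\ne i}c_j/(p_i-p_j)$. Thus $\mathcal K(P)$ is the kernel of the $n\times n$ matrix

$$A_{ij}=\frac1{p_i-p_j}\quad(i\ne j),\qquad A_{ii}=0\tag{3.2}$$

(compare [6, section 20]). This matrix is skew-symmetric, so its rank $n-m$ is even.

*Proof of (ii):* Assume $m\ge1$, and let $W=\det\big(\varphi_j^{(i-1)}\big)$ be the Wronskian of a basis $\varphi_1,\dots,\varphi_m$ of $\mathcal K(P,\rho)$. It is a nonzero rational function with no poles in $\mathbb C\setminus P$. A change of basis multiplies $W$ by a nonzero constant. So, to estimate $W$ at a given point, we may assume that the orders of the $\varphi_j$ there strictly increase.

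At $\infty$ we then have $\varphi_j=O(z^{-e-j})$, and each differentiation gains a factor $1/z$. Hence $W$ vanishes at $\infty$ to order at least

$$\sum_{j=1}^m(e+j)+\sum_{i=1}^m(i-1)=m(m+e).$$

At $p\in P$ no balanced function has order $0$, so the orders of the $\sqrt\rho\,\varphi_j$ are at least $-1,1,2,\dots,m-1$. The differentiations lower the total by at most $0+1+\dots+(m-1)$. Hence the Wronskian of these functions, which is $(\sqrt\rho)^mW$, has at most a simple pole at $p$. The same is true of $W$, since $\rho(p)\neq0$.

Thus $W$ has at least $m(m+e)$ zeros and at most $n$ poles, counted with multiplicity. □

Counting the zeros of a Wronskian is the classical computation behind the Plücker formulas (see [3, section 2]). The saving comes from applying it directly to the balanced functions.

*Proof of Theorem 1(i) and (ii):* Suppose a planar-ended sphere has $n$ ends. By Lemma 3(i) it has an even number $2e$ of branch points of odd order, and $m\ge2$. So Lemma 4(ii) gives

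$$n\ge4+2e.$$

This excludes $n\le3$. Now let $n=5$ or $7$. If $e=0$, then $m$ is odd by Lemma 4(i), so $m\ge3$ and $n\ge9$, a contradiction. Hence $e\ge1$, which leaves only $n=7$ and $e=1$. □

## 4 Existence

Fix an integer $k\ge2$ and a real number $0<\tau<\frac12$. Define $a>b>0$ by

$$a+b=1,\qquad ab=\tau^2,$$

and let $P_0$ be the set of $2k$ roots of $(z^k-a)(z^k+b)$. For real $t$ put

$$h_t(w)=\tau^2-t^2+\frac{a(t+b)}{w-a}-\frac{b(t+a)}{w+b}.\tag{4.3}$$

**Lemma 5.** *For every integer $r$, the function*

$$f_r(z)=z^r\,h_t(z^k),\qquad t=\frac{2r+1-k}{2k},$$

*is balanced at each point of $P_0$.*

*Proof.* Let $\zeta^k=c\ne0$ and $z=\zeta(1+\varepsilon)$. Then

$$\frac{z^r}{z^k-c}=\frac{\zeta^r}{c}\cdot\frac{(1+\varepsilon)^r}{(1+\varepsilon)^k-1}=\frac{\zeta^r}{c}\left(\frac1{k\varepsilon}+t+O(\varepsilon)\right).$$

Since $a+b=1$, the constant term of $f_r$ at $\zeta\in P_0$ is $\zeta^r$ times

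$$\begin{aligned}
ab-t^2+t(t+b)-b(t+a)&=0&&\text{if }\zeta^k=a,\\
ab-t^2-a(t+b)+t(t+a)&=0&&\text{if }\zeta^k=-b.\qquad\square
\end{aligned}$$

From (4.3) we read off

$$h_t(\infty)=\tau^2-t^2,\qquad h_t(0)=\tau^2-(t+1)^2,\tag{4.4}$$

$$h_\tau(w)+h_{-\tau}(w)=\frac{2\tau^2}{(w-a)(w+b)}.\tag{4.5}$$

Suppose that two indices $r,r'\le k-1$ correspond to $t=-\tau$ and $t=\tau$. Then (4.4) gives $h_{\pm\tau}(z^k)=O(z^{-k})$ at $\infty$. The right side of (4.5) has poles at $a$ and $-b$ and no finite zero. Therefore:

$(*)$ *Both $f_r$ and $f_{r'}$ vanish at $\infty$. At each point of $P_0$ one of them has a pole. They have no common zero in $\mathbb C\setminus(P_0\cup\{0\})$.*

*Proof of Theorem 1(iii):* First let $n=2k$ with $k\ge2$, and take $\tau=(k-1)/(2k)$. Then $(*)$ applies to $f_0$ and $f_{k-1}$, and both lie in $\mathcal K(P_0)$. At the two remaining points,

$$f_0(0)=2\tau-1\ne0,\qquad \lim_{z\to\infty}zf_{k-1}(z)=\tau(a-b)\ne0.$$

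As $f_{k-1}(0)=0$, the two functions are independent. Lemma 3(ii) gives an unbranched sphere with $2k$ ends.

Now let $n=2k+1$ with $k\ge4$. Take $\tau=(k-3)/(2k)$ and $P=P_0\cup\{0\}$. Then $(*)$ applies to $f_1$ and $f_{k-2}$. Both vanish at $0$, so both lie in $\mathcal K(P)$.

For $r=-1$ we have $|t|=(k+1)/(2k)$ and $|t+1|=(k-1)/(2k)$. Neither equals $\tau$, so both numbers in (4.4) are nonzero. Hence $f_{-1}$ has a simple zero at $\infty$, and it has a balanced pole at $0$, where

$$f_{-1}(z)=h_t(0)/z+O(z^{k-1}).$$

In particular $f_{-1}\in\mathcal K(P)$. Put

$$f=f_{-1},\qquad g=f_1+\lambda f_{k-2}.$$

We require that $g$ have a pole at each point of $P_0$, and that $g$ be nonzero at each zero of $f$ in $\mathbb C\setminus P$. By $(*)$, each of these finitely many conditions excludes at most one $\lambda\in\mathbb C$. Choose any other $\lambda$. Then $f$ and $g$ are independent, since $g\not\equiv0$ and only $f$ has a pole at $0$. Lemma 3(ii) gives an unbranched sphere with $2k+1$ ends. □

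This completes the proof of Theorem 1. The functions $f_{-1}$ and $f_1$ have the shape proposed by Peng and Xiao (see [4]). Writing them in partial fractions, rather than as products, is what reduces the residue conditions to Lemma 5.

# Part II
**Complements**

## 5 A branched sphere with seven ends

The case left open by Theorem 1(ii) does occur. Bryant's non-existence theorem in degree seven concerns unbranched curves only. The curve below is what the Klein correspondence [3] produces from a contact quintic with one cusp, and no novelty is claimed for it.

**Theorem 6.** *There is a branched planar-ended sphere with seven ends.*

*Proof.* Let $G=(\alpha-\gamma,\ i(\alpha+\gamma),\ 2\beta)$, where

$$\alpha=z+\frac1z,\qquad\beta=\frac{z^3}3-z,\qquad\gamma=\frac{z^5}5-\frac{z^3}3+\frac{4\mu}{45}.$$

Then $\alpha'\gamma'=(\beta')^2$, so $G'\cdot G'=0$. Also

$$G\cdot G=4(\beta^2-\alpha\gamma)=-\frac{16\,N(z)}{45z},\qquad N(z)=z^7+6z^5-15z^3+\mu(z^2+1).$$

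Note that $N(\pm i)=\pm20i$ and $N(0)=\mu$. Choose $\mu\in\mathbb C\setminus\{0\}$ to be a regular value of the degree seven map $(15z^3-6z^5-z^7)/(z^2+1)$. Then $N$ has seven simple roots, and $\alpha$ is finite and nonzero at each.

Set $F=G/(G\cdot G)$, so that $F'\cdot F'=G'\cdot G'/(G\cdot G)^2=0$. This function has a simple pole at each root of $N$. It has no other poles, since it is finite at $0$ and vanishes at $\infty$. If $F'$ had constant direction, then $F=F-F(\infty)$ would be null, whereas $F\cdot F=1/(G\cdot G)$. So $\operatorname{Re}F$ is the required surface. □

## 6 The moduli spaces

The following extends Theorem 21 of [6] to every admissible number of ends. The symplectic form in the proof is suggested by the contact curves of [2].

**Theorem 7.** *Let $n=4$, $n=6$ or $n\ge8$. The planar-ended spheres with $n$ ends and no branch points of odd order, taken up to reparametrization and similarity, form a space of real dimension $2n-4$ at every point. The unbranched ones form a nonempty open subset.*

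*Proof.* Let $U\subset\mathbb C^{3n}$ be the open set of $(p,c,d)$ such that the $p_j$ are distinct, $c$ and $d$ are independent, and $(c_j,d_j)\ne0$ for each $j$. With $A=A(p)$ as in (3.2), let $Z\subset U$ be the zero set of

$$\Phi(p,c,d)=(Ac,Ad).$$

By Lemma 3, $Z$ parametrizes the surfaces in question whose ends are finite, up to translation. The only redundancy is the order of the ends and the sign of $(c,d)$. We claim that $Z$ is a complex manifold of dimension $n+3$.

Since $A$ is skew, $\Phi$ is a section of the vector bundle of rank $2n-3$ over $U$ with fibers

$$\{(\xi,\eta)\in\mathbb C^{2n}\mid c\cdot\xi=d\cdot\eta=c\cdot\eta+d\cdot\xi=0\}.$$

It therefore suffices to show that, at a point of $Z$, the pairs $(x,y)$ for which $x\cdot Ac+y\cdot Ad$ is stationary in $(p,c,d)$ form a space of dimension at most $3$.

Take such a pair. Varying $c$ and $d$ gives $Ax=Ay=0$. Let $f,g,\varphi,\chi\in\mathcal K(P)$ have residue vectors $c,d,x,y$. Put $\psi=(\varphi,f,\chi,g)$, and let $\omega$ be the standard symplectic form on $\mathbb C^4$, so that

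$$\omega(\psi,\psi')=\varphi f'-\varphi'f+\chi g'-\chi'g.$$

Near $p_j$, with $\varepsilon=z-p_j$, write $\psi=u/\varepsilon+\sum_{l\ge1}u_l\varepsilon^l$. Then

$$\omega(\psi,\psi')=\frac{2\omega(u,u_1)}{\varepsilon}+3\omega(u,u_2)+4\omega(u,u_3)\,\varepsilon+O(\varepsilon^2).\tag{6.6}$$

Here $u=(x_j,c_j,y_j,d_j)$ and $u_1=-\sum_{i\ne j}(x_i,c_i,y_i,d_i)/(p_j-p_i)^2$, whence

$$\omega(u,u_1)=\frac{\partial}{\partial p_j}(x\cdot Ac+y\cdot Ad)=0.$$

So $\omega(\psi,\psi')$ has no poles. It vanishes at $\infty$, hence identically, and so does its derivative $\omega(\psi,\psi'')$. By (6.6), $\omega(u,u_l)=0$ for $l\le3$. The polar part of $\omega(\psi',\psi'')$ at $p_j$ consists of multiples of $\omega(u,u_l)\varepsilon^{l-4}$ with $l\le3$. This function too has no poles and vanishes at $\infty$, so it is zero.

Thus $\psi,\psi',\psi''$ span an isotropic subspace of $\mathbb C^4$ at each point of $\mathbb C\setminus P$, and so are dependent there. The Wronskians of $(f,g,\varphi)$ and $(f,g,\chi)$ therefore vanish, which gives

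$$\varphi=a_1f+a_2g,\qquad\chi=b_1f+b_2g$$

with constant coefficients. Finally, $\omega(\psi,\psi')=0$ forces $a_2=b_1$. This proves the claim.

Möbius reparametrizations account for $6$ real dimensions, and rotations and dilations for $4$. The stabilizer of a surface is finite, because the Möbius map must permute the $n\ge4$ ends and then determines the rotation and dilation. The quotient thus has real dimension $2(n+3)-10=2n-4$. Being unbranched is an open condition, and it is met by Theorem 1(iii). □

# Appendix

## A The kernel of $\Omega$ in arbitrary genus

Part I does not need Theorem 17 of [6], but that theorem also has a short proof, using a maximal isotropic subspace in the manner of Mumford [9].

Let $S$ be a spin structure on a compact Riemann surface $M$, and let $P$ be a divisor of $n$ distinct points. Put $\mathcal F=H^0(S(P))$ and $\mathcal H=H^0(S)$. In fixed local coordinates centered at the points of $P$, expand $s\in\mathcal F$ as

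$$s=\big(r_j(s)/z_j+c_j(s)+\cdots\big)\sqrt{dz_j}.$$

Let $\mathcal K=\{s\in\mathcal F\mid c(s)=0\}$ and $\Omega(s,s')=c(s)\cdot r(s')$.

**Theorem 8.** *The form $\Omega$ is skew-symmetric, and $\ker\Omega=\mathcal K+\mathcal H$. The sum is direct if $n\ge\operatorname{genus}(M)$.*

*Proof.* The residue theorem for $ss'$ gives $r(s)\cdot c(s')+c(s)\cdot r(s')=0$. So $\Omega$ is skew, and the image $L$ of $(r,c):\mathcal F\to\mathbb C^{2n}$ is isotropic for the nondegenerate form $r\cdot c'+c\cdot r'$. By the Riemann–Roch theorem,

$$\dim L=h^0(S(P))-h^0(S(-P))=n,$$

so $L=L^\perp$. Hence $s\in\ker\Omega$ exactly when $(0,c(s))\in L$. This says that $c(s)=c(h)$ for some $h\in\mathcal H$, that is, $s\in\mathcal K+\mathcal H$. Finally, $\mathcal K\cap\mathcal H=H^0(S(-P))$, which is zero when $\deg S(-P)=\operatorname{genus}(M)-1-n$ is negative. □
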